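\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\title{\bf $C^{12}-C^{13}$ Quantum computer of any size\\ with a purely longitudinal rf-magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent
{\bf Keywords:} Quantum computer, diamond, dipolar interaction, global control

\begin{abstract}
\noindent
A chain of $n\ge4$ nuclei of $C^{13}$ in a static field with a gradient is shown to be a universal
quantum computer when its only control is one uniform rf-magnetic field, even if this field is exactly
parallel to the static one. The rf axis makes the magic angle with the chain, and the complete dipolar
interaction of all pairs is kept. In the parallel configuration, any circuit of $L$ local gates, such as
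one qubit rotations, CNOT and CCNOT, is reproduced with error $\varepsilon$ in operator norm in a time
$O\bigl(nL(nL/\varepsilon)^{1/p}\bigr)$, for every fixed $p$. No auxiliary spins are needed, the coupling and the
gradient have arbitrary fixed values, and the strength of the uniform field is polynomial in $n$, $L$ and
$1/\varepsilon$. A static field transverse to the chain is also covered, and the teleportation algorithm is given as an
application.
\end{abstract}

\section{Introduction}
A large quantum computer requires controls which remain simple, and errors which remain small, when qubits are
added. Chains of nuclear spins in a field gradient are attractive for this purpose because one coil can address the
whole register \cite{Ber,Kam,Yam}. One such proposal is a line of $C^{13}$ atoms in a $C^{12}$ diamond \cite{Lop}.
L\'opez and Lizarraga \cite{LL} showed that this computer tolerates an rf-field with a component along the static
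field. Their evidence is a simulation of the level populations of up to three spins with Ising interaction, and
their transitions are still driven by the transverse component of the rf-field. For long dipolar chains, Yamaguchi
et al.\ \cite{Yam} gave a recoupling scheme whose time overhead does not depend on the number of spins. It holds at
lowest order of average Hamiltonian theory, with instantaneous transverse pulses and a gradient much stronger than
the coupling.

The same problem is studied under the name of global control \cite{Llo,CP}. Hu et al.\ \cite{Hu} proved
universality of chains with several global controls, without a polynomial bound for the time of a circuit. Menta et
al.\ \cite{Men} need no auxiliary qubits, but use four global channels and a locally controlled site. The closest
result known to us for a single global control with permanent couplings is due to Werner \cite{Wer}. He simulates $L$
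gates on $n$ qubits with error $\varepsilon$ in a transverse-field Ising model with $O(n^2)$ spins, couplings of
size $O(Ln^3/\varepsilon)$, and a time $O(L^{8+2x}n^{30+8x}\varepsilon^{-7-2x})$, for any $x>0$.

In this paper, we show that the transverse component of the rf-field can be removed altogether. We prove it for any
$n\ge4$, for the unitary operator itself (relative phases included), and with no Ising, secular or rotating wave
approximation. The register has exactly $n$ spins, the coupling and the gradient stay fixed, and a circuit takes a time
\begin{equation}
T=O\bigl(nL\,(nL/\varepsilon)^{1/p}\bigr)\qquad\hbox{for every fixed }p .
\end{equation}
A single gate of fixed accuracy can be made in a time $O(\ln n)$. Our Hamiltonian differs from that of \cite{Wer}, and our
control is fast while his may be slow. It is therefore fairer to compare the product of the time and the largest
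frequency, which does not depend on the units. Up to arbitrarily small exponents, this product is
$n^{33}L^9\varepsilon^{-8}$ in \cite{Wer} and $n^4L^2\varepsilon^{-1}$ here.

Two known physical facts are used. At the magic angle the secular dipolar interaction vanishes. This was used to
suppress it in \cite{Ber} and, with a spinning sample and transverse recoupling, in \cite{Tak}. Also, the nonsecular
dipolar terms let a solid absorb from a parallel rf-field at the Larmor frequency and at twice this frequency \cite{And}.
Section 2 combines both facts to switch the interaction on and off. Section 3 makes it selective in position,
Section 4 removes its long range tail and builds the gates, and Section 5 contains the main theorem.

\section{Analytical Approach}
Take the $z$-axis along the rf-field. The nuclei are located at ${\bf x}_k=ka\,{\bf e}$, $k=1,\dots,n$, where
\begin{equation}\label{magic}
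{\bf e}=(\sin\vartheta,0,\cos\vartheta),\qquad \cos\vartheta=1/\sqrt3,\qquad \sin\vartheta=\sqrt{2/3}.
\end{equation}
In diamond, this is a chain along $[100]$ and a coil along $[111]$. If $\gamma$ is the gyromagnetic ratio, the magnetic field is
\begin{equation}
\gamma{\bf B}({\bf x}_k,t)=\omega_k(\sin\chi,0,\cos\chi)+\bigl(0,0,u(t)\bigr),\qquad \omega_k=\omega_0+k\delta,
\end{equation}
with $\delta>0$ and $|\chi|<\pi/2$. The function $u(t)$ is the only control. For $\chi=0$ the rf-field is purely
longitudinal, and for $\chi=\vartheta-\pi/2$ the static field is transverse to the chain, as in \cite{LL}. With the
Pauli matrices $\boldsymbol\sigma_k=(X_k,Y_k,Z_k)$, the Hamiltonian is
\begin{equation}\label{H}
\frac{\widehat H}{\hbar}=-\frac{\gamma}{2}\sum_k{\bf B}({\bf x}_k,t)\cdot\boldsymbol\sigma_k
+\frac J4\sum_{j<k}d_{jk}\bigl[\boldsymbol\sigma_j\cdot\boldsymbol\sigma_k
-3(\boldsymbol\sigma_j\cdot{\bf e})(\boldsymbol\sigma_k\cdot{\bf e})\bigr],
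\end{equation}
where $J=\mu_0\gamma^2\hbar/4\pi a^3$ and $d_{jk}=|j-k|^{-3}$. By (\ref{magic}), the square bracket equals
\begin{equation}
-(X_jX_k-Y_jY_k)-\sqrt2\,(X_jZ_k+Z_jX_k).
\end{equation}
Let $\sigma_k^+=(X_k+iY_k)/2$ and $\beta_k=\sqrt2\,\omega_k\sin\chi/J$. We collect the terms which flip one spin and two spins in the operators
\begin{align}
A^1_s&=\sigma_s^+\Bigl(\beta_s+\sum_{j\ne s}d_{js}Z_j\Bigr), & s&=1,\dots,n,\label{A1}\\
A^2_s&=\sum_{j<k,\ j+k=s}d_{jk}\,\sigma_j^+\sigma_k^+, & s&=3,\dots,2n-1.\label{A2}
\end{align}
From now on the time is the variable without units $\tau=\kappa t$, with $\kappa=\delta\cos\chi$. Defining
$\theta(\tau)$ by $\theta(0)=0$ and $\kappa\theta'=\omega_0\cos\chi+u$, we have
\begin{equation}
\frac{\widehat H}{\hbar\kappa}=-\frac12\sum_k(\theta'+k)Z_k-\sum_{m=1}^2g_m\sum_s\bigl(A^m_s+\hc\bigr),
\qquad g_1=\frac{\sqrt2J}{4\kappa},\quad g_2=\frac J{2\kappa}.
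\end{equation}
Write the evolution operator as $U=RU_I$, with $R=\exp\bigl[\frac i2\sum_k(\theta+k\tau)Z_k\bigr]$. Since
$R^\dagger\sigma_k^+R=e^{-i(\theta+k\tau)}\sigma_k^+$, the Schr\"odinger equation becomes $iU_I'=H_IU_I$, where
\begin{equation}\label{HI}
H_I(\tau)=-\sum_{m=1}^2g_m\bigl(e^{-im\theta(\tau)}V_m(\tau)+\hc\bigr),\qquad V_m(\tau)=\sum_se^{-is\tau}A_s^m .
\end{equation}
This equation is exact. The operators $V_m$ have period $2\pi$, and $R=\pm1$ whenever $\tau$ and $\theta$ are multiples of $2\pi$.

\paragraph{Norms.}
The operator norm is $\|\cdot\|$. If $O=\sum_Po_PP$ is the expansion of $O$ in products of Pauli matrices, let
$|O|_1=\sum_P|o_P|\ge\|O\|$. Let $|O|_{\rm loc}$ be the same sum restricted to the $P$ which act on the spin $k$,
maximized over $k$. Products with disjoint supports commute. Hence, if each term of $O$ acts on at most $w$ spins,
\begin{equation}\label{comm}
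\bigl|[O',O]\bigr|_1\le 2w\,|O'|_{\rm loc}\,|O|_1 .
\end{equation}
If each term of $O'$ acts on at most two spins, each term of $[O',O]$ acts on at most $w+1$. Put
\begin{equation}
\Lambda=5+\max_k|\beta_k| ,
\end{equation}
so that $\Lambda=5$ in the purely longitudinal case. From $\sum_{r\ge1}r^{-3}<1.21$ we get, for any numbers $|f_s|\le1$,
\begin{equation}\label{norms}
|A_s^m|_1\le\Lambda,\qquad \sum_s|A^m_s|_1\le n\Lambda,\qquad \Bigl|\sum_sf_sA^m_s\Bigr|_{\rm loc}\le\Lambda .
\end{equation}
The letter $C$ denotes constants which depend only on $J/\kappa$, and $C_p$ may also depend on $p$. Their values
can change from line to line. We often use that the error of a product of unitary operators is at most the sum of the errors of its factors.

\paragraph{The rf-field.}
Let $\nu$ be a positive even integer, and divide the time into cycles of length $2\pi/\nu$. In each cycle we choose
$m\in\{1,2\}$ and a phase $\psi$, and apply
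\begin{equation}\label{u}
u=(\nu\kappa-\omega_0\cos\chi)+\mu\,m\nu\kappa\cos(m\nu\tau+\psi).
\end{equation}
Here $2\mu\approx5.136$ is the first positive zero of the Bessel function $\mathcal J_2$. The first term is a constant
bias. For $\chi=0$ it can be made part of the static field by taking $\omega_0=\nu\kappa$, since none of our bounds then depends on $\omega_0$.

The field (\ref{u}) gives $\theta=\nu\tau+\mu[\sin(m\nu\tau+\psi)-\sin\psi]$, which is a multiple of $2\pi$ at both ends of the cycle.
The expansion $e^{-ix\sin y}=\sum_k\mathcal J_k(x)e^{-iky}$ gives the averages over one cycle
\begin{equation}\label{avg}
\bigl\langle e^{-il\theta}\bigr\rangle=-\delta_{lm}\,\mathcal J_1(m\mu)\,e^{i(\psi+m\mu\sin\psi)},\qquad l=1,2 .
\end{equation}
Indeed, for $(l,m)=(1,2)$ the expansion has no constant term, and for $(l,m)=(2,1)$ that term is proportional to
$\mathcal J_2(2\mu)=0$. The first two positive zeros of $\mathcal J_1$ are near $3.83$ and $7.02$, so
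\begin{equation}
\rho=\min\bigl\{1,\ g_1|\mathcal J_1(\mu)|,\ g_2|\mathcal J_1(2\mu)|\bigr\}>0 .
\end{equation}

By a \emph{schedule} of duration $T\in2\pi\mathbb N$ we mean a Hamiltonian
\begin{equation}\label{Hc}
H_c(\tau)=c(\tau)V_m(\tau)+\hc,\qquad 0\le\tau\le T,
\end{equation}
such that $[0,T]$ splits into at most $T$ intervals on each of which $m$ is constant, $|c|\le\rho$ and $|c'|\le2n$.
Its evolution operator is $U_c$. Schedules can be concatenated because $V_m$ is periodic. The next lemma is
the averaging principle of \cite{HW} with an error bound.

\begin{lemma}\label{Lavg}
For every schedule and every even $\nu$ there is a field (\ref{u}) such that
$\|U_I(T)-U_c(T)\|\le Cn^2\Lambda^2T/\nu$ and $U(T)=\pm U_I(T)$.
\end{lemma}
\begin{proof}
Group the cycles into cells of two, of length $\Delta=4\pi/\nu$. There are $T/\Delta$ cells, an integer number. Consider a cell
which begins at $\tau_0$. The phase in (\ref{avg}) takes all values as $\psi$ varies, and every point of a disk is the
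midpoint of two points of its boundary. So we can choose $m$ and the two phases of the cell in such a way that the
average of (\ref{HI}), with $V_1,V_2$ frozen at $\tau_0$, is $H_c(\tau_0^+)$.

By (\ref{norms}), $\|H_I\|$ and $\|H_c\|$ are at most $Cn\Lambda$, and $\|V_m'\|\le2n^2\Lambda$. If the cell lies within one interval of
the schedule, the integrals of $H_I$ and $H_c$ over it therefore differ by at most $Cn^2\Lambda\Delta^2$. Each of the two
evolution operators differs from $1-i\int H$ by at most $(\Delta\max\|H\|)^2/2$. The error of this cell is then at most
$Cn^2\Lambda^2\Delta^2$. There are at most $T$ other cells, each with error at most $Cn\Lambda\Delta$. Adding the errors
gives the bound. Finally $\theta(T)=\nu T$, so $R(T)=\pm1$.
\end{proof}

\section{Selective Pulses}
Our elementary operations will be the \emph{selective pulses}
\begin{equation}\label{E}
E^m_s(z)=\exp\bigl[-i(zA^m_s+\hc)\bigr],\qquad z\in\mathbb C,\quad |z|\le14\pi .
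\end{equation}
The usual way to select one value of $s$ is a weak resonant pulse, whose error bound decreases only as the inverse of its
duration. To do better we will apply $V_m(q)$ at prescribed instants $q$. The difficulty is that $|c|\le\rho$
however strong the rf-field is, and that $V_m(\tau)$ keeps moving during a pulse because the gradient cannot be
reversed. However, $V_m$ returns to each of its values once per period, so short pulses around $q$ can be applied in any order.
The following lemma shows that this freedom cancels the effect of their width to any order. It is an instance of a known
property of semigroups in nilpotent groups \cite{HHL}, and we include a proof. High order simulation with pulses of
finite width is also treated in \cite{KM}.

\begin{lemma}\label{Lword}
For every $p\ge1$ there are finitely many numbers $x_j\in\mathbb R$, $t_j>0$, $c_j=\pm1$, $j=1,\dots,K$, such
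that, as power series in two noncommuting symbols $\sa,\sfb$,
\begin{equation}\label{word}
W_K\cdots W_1=e^{\sfb}+(\hbox{terms of degree}>p),\qquad W_j=e^{-(x_j+t_j)\sa}\,e^{t_j(\sa+c_j\sfb)}\,e^{x_j\sa}.
\end{equation}
\end{lemma}
\begin{proof}
Discard all terms of degree larger than $p$. Let $\mathfrak g_1$ be the real span of $\sa,\sfb$, and let
$\mathfrak g_{r+1}$ be the span of $[\mathfrak g_1,\mathfrak g_r]$. By the Baker--Campbell--Hausdorff formula,
$\mathcal G_p=\exp(\mathfrak g_1\oplus\dots\oplus\mathfrak g_p)$ is a group, and $\exp\mathfrak g_p$ is central in it.
Let $\mathcal S_p$ be the set of finite products of factors $e^{x\sa}$, $x\in\mathbb R$, and $e^{t(\sa\pm\sfb)}$, $t>0$.
We claim that $\mathcal S_p=\mathcal G_p$. For $p=1$ the exponents add and the claim is clear.

Assume it for $p-1$. Then for each $g\in\mathcal G_p$ there is $v\in\mathfrak g_p$ with $ge^{v}\in\mathcal S_p$.
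The set $\mathcal K=\{v\in\mathfrak g_p:e^v\in\mathcal S_p\}$ is closed under addition. The substitution
$(\sa,\sfb)\to(\lambda\sa,\lambda\sfb)$, $\lambda>0$, preserves $\mathcal S_p$ and multiplies $\mathfrak g_p$ by
$\lambda^p$, so $\mathcal K$ is a convex cone. Given $y\in\mathfrak g_1$ and $y'\in\mathfrak g_{p-1}$, choose
$v_1,\dots,v_4\in\mathfrak g_p$ so that the four parentheses below belong to $\mathcal S_p$. For every positive integer $l$,
\begin{equation}
(e^ye^{v_1})^l(e^{y'}e^{v_2})^l(e^{-y}e^{v_3})^l(e^{-y'}e^{v_4})^l=\exp\bigl(l^2[y,y']+l(v_1+v_2+v_3+v_4)\bigr).
\end{equation}
Dividing the exponent by $l^2$ and letting $l\to\infty$, we see that $[y,y']$ is in the closure of $\mathcal K$. These
commutators occur with both signs and span $\mathfrak g_p$, so $\mathcal K$ is dense. A dense convex subset of a
finite dimensional space is the whole space. Thus $g=(ge^v)e^{-v}\in\mathcal S_p$, which proves the claim.

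In particular, $e^{\sfb}=e^{y_K\sa}e^{t_K(\sa+c_K\sfb)}\cdots e^{y_1\sa}e^{t_1(\sa+c_1\sfb)}e^{y_0\sa}$ for some real $y_j$. Put $x_1=y_0$ and
$x_{j+1}=x_j+t_j+y_j$. The coefficient of $\sa$ must vanish, so $y_K=-(x_K+t_K)$, and this is (\ref{word}).
\end{proof}

The numbers in (\ref{word}) solve a finite system of polynomial equations which depends on $p$ only. They are the same for all chains and circuits.

\begin{lemma}\label{Lpulse}
Let $0<\eta\le1$. Every pulse (\ref{E}) is reproduced within $\eta$ by a schedule of duration at most
\begin{equation}
{\rm(a)}\quad C_p\,n\Lambda\,(n\Lambda/\eta)^{1/p}\quad(p\hbox{ even}),\qquad\qquad{\rm(b)}\quad C\Lambda^2(\ln n)/\eta .
\end{equation}
\end{lemma}
\begin{proof}[Proof of (a)]
\emph{Step 1: a pulse at one instant.} Fix real numbers $q,\varphi$, and substitute
\begin{equation}
\sa=\frac i2\sum_kkZ_k,\qquad \sfb=-i\rho\bigl(e^{i\varphi}V_m(q)+\hc\bigr).
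\end{equation}
For real $x$, the operator $\sfb(x)=e^{-x\sa}\sfb e^{x\sa}$ is $\sfb$ with $q$ replaced by $q+x$. Let $W_j(h)$ be the factor in (\ref{word})
evaluated at $(h\sa,h\sfb)$. Differentiation with respect to $t_j$ shows that it is the time ordered exponential
\begin{equation}\label{Texp}
W_j(h)=\mathcal T\exp\Bigl(c_jh\int_{x_j}^{x_j+t_j}\sfb(hx)\,dx\Bigr).
\end{equation}
For $h>0$, this is the evolution (\ref{Hc}) with $c=c_j\rho e^{i\varphi}$ during the interval
$[q+hx_j,q+h(x_j+t_j)]$, or during any translate of it by a multiple of $2\pi$. We apply these $K$ bursts in order. Before each one we
wait with $c=0$ for a time between $2\pi$ and $4\pi$.

Formula (\ref{Texp}) also holds for complex $h$. The frequencies in $\sfb(x)$ are smaller than $2n$, so (\ref{norms})
gives $\|\sfb(x)\|\le\Gamma e^{\Gamma|x|}$ for complex $x$, with $\Gamma=2n\Lambda$. On the disk $|h|\le1/\Gamma$ we thus have
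$\|W_j(h)\|\le\exp(t_je^{|x_j|+t_j})$ and $\|e^{h\sfb}\|\le e$. The entire function $W_K(h)\cdots W_1(h)-e^{h\sfb}$ is then
bounded by $C_p$ on this disk, and by Lemma \ref{Lword} it has a zero of order at least $p+1$ at $h=0$. The Schwarz lemma, applied to its matrix elements, gives
\begin{equation}\label{kick}
\bigl\|W_K(h)\cdots W_1(h)-e^{h\sfb}\bigr\|\le C_p(\Gamma h)^{p+1},\qquad 0\le h\le1/\Gamma .
\end{equation}
The time spent is at most $C_p$.

\emph{Step 2: Fourier synthesis.} Let $q_l=\pi l/n$, $l=1,\dots,2n$. The indices $s$ in (\ref{A1}), and those in (\ref{A2}), are distinct modulo $2n$. Therefore
\begin{equation}
zA^m_s+\hc=\sum_{l=1}^{2n}H_l,\qquad H_l=\frac1{2n}\bigl(ze^{isq_l}V_m(q_l)+\hc\bigr).
\end{equation}
Suzuki's formula $S(t)$ of even order $p$ \cite{Suz} is a product of exponentials $e^{-iftH_l}$ with real $|f|\le1$,
in which each $l$ occurs $2\cdot5^{p/2-1}$ times. Childs et al.\ \cite{Chi} proved that, for Hermitian $H_l$ and $t\ge0$,
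\begin{equation}
\bigl\|S(t)-e^{-it\sum H_l}\bigr\|\le C_p\,t^{p+1}\sum_{l_1,\dots,l_{p+1}}\bigl\|[H_{l_{p+1}},\dots,[H_{l_2},H_{l_1}]\dots]\bigr\|,
\end{equation}
with a constant independent of the number of terms. By (\ref{norms}), $\sum_l|H_l|_1\le2|z|n\Lambda$ and
$\sum_l|H_l|_{\rm loc}\le2|z|\Lambda$. Applying (\ref{comm}) with $w=2,\dots,p+1$, the sum of commutators is at most
$2^p(p+1)!\,n(2|z|\Lambda)^{p+1}$. Hence
\begin{equation}\label{trot}
\bigl\|S(1/r)^r-E^m_s(z)\bigr\|\le C_p\,n\Lambda^{p+1}/r^p .
\end{equation}
The operator $S(1/r)^r$ has at most $C_pnr$ factors. Each has the form $e^{h\sfb}$ with $h\le|z|/(2n\rho r)$, so that
$\Gamma h\le14\pi\Lambda/(\rho r)$. If $r\ge14\pi\Lambda/\rho$, we can replace all of them using (\ref{kick}), and the added error is again
at most $C_pn\Lambda^{p+1}/r^p$. Take $r=\lceil C_p\Lambda(n\Lambda/\eta)^{1/p}\rceil$ with a large enough constant, and wait at the end until a multiple of $2\pi$.
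The error is at most $\eta$ and the duration is at most $C_pnr$. Each burst is preceded by a wait of at least $2\pi$, so the
number of intervals does not exceed the duration.
\end{proof}

\begin{proof}[Proof of (b)]
Take the weak resonant pulse $c(\tau)=(z/T)e^{is\tau}$, with $T\in2\pi\mathbb N$ and $T\ge14\pi/\rho$. Then
$H_c=(zA^m_s+\hc)/T+\Phi'$, where
\begin{equation}
\Phi(\tau)=\frac{iz}{T}\sum_{s'\ne s}\frac{e^{-i(s'-s)\tau}}{s'-s}A^m_{s'}+\hc
\end{equation}
By (\ref{norms}), $|\Phi|_1\le C\Lambda(\ln n)/T$, while $|H_c|_{\rm loc}$ and $|\Phi'|_{\rm loc}$ are at most $C\Lambda/T$. The
operator $e^{i\Phi}U_c$ evolves with the Hamiltonian
\begin{equation}
e^{i\Phi}H_ce^{-i\Phi}-\int_0^1e^{ix\Phi}\Phi'e^{-ix\Phi}dx .
\end{equation}
This differs from $H_c-\Phi'$ by at most $\|[\Phi,H_c]\|+\|[\Phi,\Phi']\|$, which is at most $C\Lambda^2(\ln n)/T^2$ by (\ref{comm}).
Integrating over $[0,T]$ and adding $\|\Phi(0)\|+\|\Phi(T)\|$, we get $\|U_c(T)-E_s^m(z)\|\le C\Lambda^2(\ln n)/T$.
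\end{proof}

\section{Quantum Universal Gates}
A selective pulse is not yet a gate, because (\ref{A1}) and (\ref{A2}) involve spins at all distances. We first obtain the
rotation of one spin about $z$. All the other gates then follow from exact identities.

\begin{lemma}\label{LZ}
For every spin $j$, real $\alpha$ and integer $l\ge0$, the rotation $e^{-i\alpha Z_j}$ is within $12\cdot5^{-3^l}$ of a product of $6\cdot3^l$ selective pulses.
\end{lemma}
\begin{proof}
Take two spins $j,k$ at distance $r_0=1$ or $2$, and let $s=j+k$. The pairs which appear in $A_s^2$ are disjoint. Their
distances have the form $rr_0$, with at most one pair for each integer $r\ge1$, and $r=1$ is the pair $j,k$. The pulse
$\Pi_0=E^2_s(\pi r_0^3/2)$ is therefore a tensor product over these pairs. On each pair it fixes $|01\rangle$ and $|10\rangle$, and on
$|00\rangle,|11\rangle$ it is an $SU(2)$ matrix whose off-diagonal elements have modulus $\sin(\pi/2r^3)$.

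The uniform rotation $Q(\varphi)=\exp(-\frac i2\varphi\sum_kZ_k)$ also fixes $|01\rangle$ and $|10\rangle$, and it is
${\rm diag}(e^{-i\varphi},e^{i\varphi})$ on $|00\rangle,|11\rangle$. We use Grover's fixed point recursion \cite{Gro} as a narrowband composite pulse (compare \cite{TP}),
\begin{equation}
\Pi_{l+1}=\Pi_l\,Q(\pi/6)\,\Pi_l^\dagger\,Q(\pi/6)\,\Pi_l .
\end{equation}
In one two-level block, let $v=(v_1,v_2)^T$ be the first column of $\Pi_l$, and let $w=e^{-i\pi/3}$. Up to a phase, the
first column of $\Pi_{l+1}$ is $[1+(w-1)vv^\dagger](wv_1,v_2)^T$. Its second entry is
\begin{equation}
v_2\bigl[1-w+w^2-(w-1)^2|v_2|^2\bigr].
\end{equation}
Since $1-w+w^2=0$ and $|w-1|=1$, this has modulus $|v_2|^3$. So the off-diagonal elements of $\Pi_l$ have modulus $\sin^{3^l}(\pi/2r^3)$.

Now consider $D=Q(\varphi)\Pi_lQ(-\varphi)\Pi_l^\dagger$. For $r=1$ the block of $\Pi_l$ is antidiagonal, and $D$ acts on this pair
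exactly as $e^{-i\varphi(Z_j+Z_k)}$. On a pair with $r\ge2$, it differs from the identity by
$\|[Q(\varphi),\Pi_l]\|\le2(\pi/2r^3)^{3^l}$. On unpaired spins it is the identity. Since $\pi/16<1/5$,
\begin{equation}
\bigl\|D-e^{-i\varphi(Z_j+Z_k)}\bigr\|\le2\cdot5^{-3^l}\sum_{r\ge2}\frac8{r^3}\le4\cdot5^{-3^l}.
\end{equation}
The angles of the factors $Q$ in $D$ add up to zero, and $Q(\varphi)E^2_s(z)=E^2_s(e^{-2i\varphi}z)Q(\varphi)$. Moving these factors to the right, we see that $D$ is a
product of $2\cdot3^l$ selective pulses. Finally, let $j,k,k'$ be three consecutive spins in some order. The identity
\begin{equation}\label{tri}
2Z_j=(Z_j+Z_k)+(Z_j+Z_{k'})-(Z_k+Z_{k'})
\end{equation}
gives the rotation of the spin $j$ from three operators $D$.
\end{proof}

\begin{lemma}\label{Lgate}
Let $n\ge4$. Up to a global phase, every unitary gate on three consecutive spins is exactly a product of at most $C$ selective pulses and rotations $e^{-i\alpha Z_j}$.
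\end{lemma}
\begin{proof}
Fix four consecutive spins which include the three. All the indices below are distinct spins among these four, so that
$d_{jk}\ge1/27$. We use spin echoes, as in selective recoupling \cite{Leu}. A Pauli product $P$ is available once its rotations are, because $P=ie^{-i\pi P/2}$.

Let $F_{jk}=\sigma_j^+\sigma_k^++\hc=(X_jX_k-Y_jY_k)/2$. The terms of $A^2_{j+k}+\hc$ belonging to different pairs commute, and conjugation by $Z_j$ changes the sign of
$F_{jk}$ only. Thus, for real $x$,
\begin{equation}\label{e1}
E^2_{j+k}(x)\,Z_j\,E^2_{j+k}(-x)\,Z_j=\exp(-2ixd_{jk}F_{jk}).
\end{equation}
In particular we have $P_{jl}=e^{-i\pi F_{jl}/2}$. It exchanges $|00\rangle$ and $|11\rangle$ up to a phase and fixes
$|01\rangle$ and $|10\rangle$, so it conjugates $Z_j$ to $-Z_l$ and $Z_l$ to $-Z_j$. Since
$E^1_k(x)=\exp[-ixX_k(\beta_k+\sum_{j'\ne k}d_{j'k}Z_{j'})]$, we get
\begin{equation}\label{e2}
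E^1_k(x)\,P_{jl}\,E^1_k(-x)\,P_{jl}^\dagger=\exp\bigl[-ix(d_{jk}+d_{lk})X_k(Z_j+Z_l)\bigr].
\end{equation}
The term $\beta_k$ and all the other spins have cancelled. The operators $F_{jk}$ and $X_k(Z_j+Z_l)$ have integer eigenvalues, so
$|x|\le27\pi/2<14\pi$ suffices to produce every angle in (\ref{e1}) and (\ref{e2}).

Applying (\ref{e2}) to the three pairs which do not contain $k$, and combining them as in (\ref{tri}), we obtain $e^{-i\alpha X_kZ_j}$ for every $\alpha$. The operator
$X_kZ_j$ anticommutes with $X_jX_k$ and commutes with $Y_jY_k$. Therefore
\begin{align}
e^{-i\alpha F_{jk}}\,X_kZ_j\,e^{i\alpha F_{jk}}\,X_kZ_j&=e^{-i\alpha X_jX_k},\\
e^{-i\pi X_kZ_j/4}\,e^{-i\alpha X_jX_k}\,e^{i\pi X_kZ_j/4}&=e^{-i\alpha Y_j}.
\end{align}
Three rotations about $z$ and $y$ give any one qubit gate. For instance, NOT is $e^{-i\pi Y_j/2}Z_j$ and the Hadamard gate is
$e^{-i\pi Y_j/4}Z_j$. The CNOT gate with control $j$ and target $k$ is
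\begin{equation}
CN_{jk}=e^{i\pi(1-Z_j)(1-X_k)/4}=e^{i\pi/4}\,e^{-i\pi Z_j/4}\,e^{-i\pi X_k/4}\,e^{i\pi X_kZ_j/4}.
\end{equation}
Finally, CCNOT and every other three qubit gate are products of a bounded number of CNOT and one qubit gates \cite{Bar}.
\end{proof}

\section{Realization of arbitrary circuits and of teleportation algorithm}
We can now put the pieces together.

\begin{theorem}\label{main}
Consider the Hamiltonian (\ref{H}) at the angle (\ref{magic}), with $n\ge4$ and any $J>0$, $\delta>0$, $\omega_0$ and
$|\chi|<\pi/2$. Let $\mathcal U$ be a product of $L\ge1$ gates, each acting within three consecutive spins. Let
$0<\varepsilon\le1/2$ and let $p$ be a positive integer. There is a duration
\begin{equation}\label{T}
T\le\min\Bigl\{C_p\,n\Lambda L\Bigl(\frac{n\Lambda L}{\varepsilon}\Bigr)^{1/p},\ \
C\,\frac{\Lambda^2L^2}{\varepsilon}\,\ln n\,\ln^2\frac L\varepsilon\Bigr\}
\end{equation}
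such that, for every even $\nu\ge Cn^2\Lambda^2T/\varepsilon$, some field of the form (\ref{u}) gives
\begin{equation}\label{err}
\bigl\|U(T)-e^{i\phi}\,\mathcal U\bigr\|\le\varepsilon
\end{equation}
with a global phase $\phi$. The physical time is $T/\kappa$. For a purely longitudinal rf-field, $\Lambda=5$.
\end{theorem}
\begin{proof}
By Lemma \ref{Lgate}, the circuit is a product of at most $CL$ selective pulses and rotations about $z$. In Lemma \ref{LZ},
take the least $l$ for which the total error of these rotations is bounded by $\varepsilon/3$. Then $3^l\le C\ln(L/\varepsilon)$, and we are
left with $N\le CL\ln(L/\varepsilon)$ selective pulses. Replace each one by a schedule from Lemma \ref{Lpulse}, with $\eta=\varepsilon/3N$.

Part (a), used with order $2p$, gives $T\le C_pNn\Lambda(n\Lambda N/\varepsilon)^{1/2p}$. The logarithmic factors are bounded by
$C_p(L/\varepsilon)^{1/2p}$, and this yields the first bound in (\ref{T}). Part (b) gives $T\le CN^2\Lambda^2(\ln n)/\varepsilon$, which is the second.
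Lemma \ref{Lavg} realizes the shorter of the two schedules with a further error of at most $\varepsilon/3$.
\end{proof}

For $\chi=0$, the smallest admissible $\nu$ satisfies $\nu T\le C_pn^4L^2\varepsilon^{-1}(nL/\varepsilon)^{2/p}$, which is the
figure quoted in the Introduction. For a static field transverse to the chain we have $\Lambda=O(n)$, and the time is $O\bigl(n^2L(n^2L/\varepsilon)^{1/p}\bigr)$.

\paragraph{The geometry of \cite{LL}.}
There the rf-field lies in the plane perpendicular to the chain. The last time bound holds in that geometry too, provided that the
two components of the rf-field can be switched independently. Let $\hbar H_0$ be (\ref{H}) with $u=0$. In the frame
rotated by the angle $\int u\,dt$, the Hamiltonian is a rotated $\hbar H_0$. Replacing this angle by a step function which agrees with it at
intervals $\Delta t$ changes the evolution by at most $n\|H_0\|\max|u|\,\Delta t\,T/\kappa$. Each step is a uniform
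rotation, hence a product of three Euler rotations about two orthogonal axes of that plane. A pulse of amplitude $\Omega/\gamma$ makes
each of these in a time at most $\pi/\Omega$, with error at most $\pi\|H_0\|/\Omega$. So $1/\Delta t$ and $\Omega$
can be taken polynomial in $n$, $L$ and $1/\varepsilon$.

\paragraph{Weak fields and other angles.}
If no bound on the time is required, neither a strong field nor the magic angle is needed.

\begin{corollary}
Fix $n\ge4$, $J>0$, $\delta>0$, $\omega_0$, $|\chi|<\pi/2$ and any amplitude $\Omega>0$. For all but finitely many angles
$\vartheta\in[0,2\pi)$, including the magic angle, every element of $SU(2^n)$ is produced exactly by a piecewise constant field with values $u=\pm\Omega$.
\end{corollary}
\begin{proof}
Let $\mathfrak l\subset su(2^n)$ be the Lie algebra generated by $iH_0$ and $i\sum_kZ_k$. It is invariant under conjugation by
every evolution operator. At the magic angle these operators are dense up to phases, by Theorem \ref{main}. So $\mathfrak l$ is a nonzero
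ideal of the simple algebra $su(2^n)$, and is equal to it. Choose $4^n-1$ nested commutators which form a basis at this angle. The determinant of their
coordinates is a nonzero trigonometric polynomial in $\vartheta$, and has finitely many zeros. Away from them we apply the theorem
of Jurdjevic and Sussmann \cite{JS}: on a compact connected Lie group, if the drift and the control generate the Lie algebra, every
element is reached with a control which switches between its two extreme values.
\end{proof}

Some exceptions are unavoidable. For $\chi=0$ and $\vartheta=0$ or $\pi/2$, the Hamiltonian commutes with $Z_1\cdots Z_n$, and even the NOT gate is
impossible. For $\chi=0$ the same happens at every angle in the Ising and secular approximations. Purely longitudinal control thus relies on the terms which those approximations discard.

\paragraph{Teleportation.}
Let the unknown state be on the spin $n$, with Alice at $n-1$ and Bob at the other end of the chain. If the spins $1$ and $2$ start in $|0\rangle$,
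the unitary part of the teleportation algorithm \cite{Ben} is
\begin{equation}
\mathcal U={\rm Had}_n\,CN_{n,n-1}\,\bigl(SW_{n-1,n-2}\cdots SW_{3,2}\bigr)\,CN_{21}\,{\rm Had}_2 ,
\end{equation}
where ${\rm Had}$ is the Hadamard gate and $SW$ exchanges two spins. Here $L=n+1$, so a purely longitudinal field realizes it in a time $O\bigl(n^2(n^2/\varepsilon)^{1/p}\bigr)$.
Let $D_\xi^{(ideal)}$ and $D_\xi^{(real)}$ be the final amplitudes. By (\ref{err}) and the Cauchy--Schwarz inequality, the
goodness parameter of \cite{LL} and the fidelity satisfy
\begin{equation}
G=\sum_\xi\Bigl||D_\xi^{(ideal)}|^2-|D_\xi^{(real)}|^2\Bigr|\le2\varepsilon,\qquad
\bigl|\langle\Psi^{(ideal)}|\Psi^{(real)}\rangle\bigr|^2\ge\Bigl(1-\frac{\varepsilon^2}2\Bigr)^2\ge1-\varepsilon^2 .
\end{equation}
The value $G=7.4\times10^{-4}$ of \cite{LL} refers to one input state of three spins, and $G$ does not detect phase errors.
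The present bounds hold for every input state and every $n\ge4$, with $\varepsilon$ as small as desired.

\section{Conclusions and Comments}
We have proved that one uniform rf-field parallel to the static field is enough to run any quantum circuit on the
$C^{12}-C^{13}$ chain. The complete dipolar interaction is included, every spin is a qubit, and the time is almost linear in $nL$ for any fixed ratio of
the gradient to the coupling.

The result concerns scaling, and it is not yet an experimental design. The constants $C_p$ have not been evaluated and may be large. The uniform
field in Theorem \ref{main} grows polynomially with $n$, $L$ and $1/\varepsilon$, and its rf amplitude is about $2.6$ or $5.1$ times its constant
part, so the natural setting is low field NMR. We have assumed a linear gradient and exact alignment, and we have neglected the
indirect scalar coupling. For a static perturbation $\hbar H'$ of this kind we only have the elementary bound $\|H'\|T/\kappa$ on the added error.
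Decoherence, initialization and read out were not treated. It remains open whether the factor $n$ in the first bound of (\ref{T}) can be
removed, and whether a polynomial time is possible with a field of bounded amplitude at fixed $J$ and $\delta$.

\end{document}
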